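\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Isom}{\mathrm{Isom}}

\begin{document}

\title[Bi-orderability of Seifert fibered and Sol manifold groups]{Generalized torsion and bi-orderability of Seifert fibered and Sol manifold groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K30; Secondary 57M05, 06F15, 20F60}


\begin{abstract}
Motegi and Teragaito proved that the fundamental group of a compact Seifert fibered or Sol $3$--manifold is bi-orderable exactly when it has no generalized torsion element. We give a short proof which uses no classification of these manifolds or of their bi-orderable groups, and which makes no distinction according to orientability, boundary or exceptional fibers. In the absence of generalized torsion, a Seifert fibered manifold group is a central extension of the group of the underlying base surface, and a group of isometries of Sol is metabelian. In both cases an ordering is then constructed directly.
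\end{abstract}

\maketitle

\section{Introduction}

A \textit{bi-ordering} of a group $G$ is a strict total order preserved by all left and right multiplications, and $G$ is \textit{bi-orderable} if it has one. We count the trivial group as bi-orderable. An element $g\ne 1$ is a \textit{generalized torsion element} if the identity is a product of one or more conjugates of $g$. In a bi-ordered group all such products lie on the same side of $1$ as $g$, so no generalized torsion element exists.

Motegi and Teragaito \cite{MT} conjectured that generalized torsion is the only obstruction to the bi-orderability of a $3$--manifold group. Cai and Clay \cite{CC} have since found a counterexample, made of two figure-eight knot exteriors. The purpose of this note is to give a simpler proof of the main positive result of \cite{MT}.

\begin{theorem}[\cite{MT}]
\label{thm:main}
Let $M$ be a compact connected Seifert fibered or Sol $3$--manifold, possibly non-orientable and possibly with boundary. Then $\pi_1(M)$ is bi-orderable if and only if it has no generalized torsion element.
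\end{theorem}

Closed manifolds modelled on the six geometries other than $\mathbb{H}^3$ and $\Sol$ are Seifert fibered \cite[\S 5]{S}. As in \cite{MT}, this gives:

\begin{corollary}
The same equivalence holds for every closed geometric $3$--manifold which is not hyperbolic.
\end{corollary}

The proof in \cite{MT} starts from the lists, due to Boyer, Rolfsen and Wiest \cite[Theorems 1.5 and 1.7]{BRW}, of the Seifert fibered and Sol manifolds with bi-orderable group. It then finds a generalized torsion element for each type of manifold outside the lists. Along the way it uses the description of centralizers by Jaco and Shalen, the classification of manifolds with several Seifert fibrations, and splittings along annuli and tori. It is also noted in \cite{MT} that the Sol case follows from a general theorem on solvable groups of finite rank \cite{KK,MR}.

We use none of these results. We assume that there is no generalized torsion and build an ordering, by means of two observations.
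\begin{enumerate}
\item For a Seifert fibered manifold, one should divide by all the fibers, and not only by the regular one. The quotient is the group of the underlying base surface, and the kernel is forced to be central.
\item For a Sol manifold, the elements having a power which is a horizontal translation are forced to form an abelian normal subgroup, with torsion-free abelian quotient. This requires neither discreteness nor compactness.
\end{enumerate}
From $3$--manifold theory we need only the exact sequence of a Seifert fibration and the formulas for the isometries of $\Sol$, both found in \cite{S}. The facts on ordered groups that we use are known: Lemma~\ref{lem:root} and Proposition~\ref{prop:metabelian} are classical, and Proposition~\ref{prop:surface} is due to Rolfsen and Wiest \cite{RW}. We include their proofs, so that the whole argument is on the page.

Section~\ref{sec:prelim} contains the preliminaries, Section~\ref{sec:Seifert} deals with Seifert fibered manifolds, and Section~\ref{sec:sol} with Sol manifolds. The ``only if'' part of Theorem~\ref{thm:main} was explained above, and the ``if'' part is the combination of Theorems~\ref{thm:Seifert} and \ref{thm:sol}.

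\section{Preliminaries}
\label{sec:prelim}

We write $g^a=a^{-1}ga$. A group without generalized torsion is clearly torsion-free. It also has the following well-known property, which is the source of several of the generalized torsion elements in \cite[\S 3]{MT}.

\begin{lemma}
\label{lem:root}
Suppose that $G$ has no generalized torsion element. If $x,y\in G$ and $x^n$ commutes with $y$ for some $n\ge 1$, then $x$ commutes with $y$.
\end{lemma}

\begin{proof}
Write $x^y=xc$. Then
\[
x^n=(x^n)^y=(xc)^n=x^n\,c^{x^{n-1}}\cdots c^{x}c.
\]
So a product of $n$ conjugates of $c$ is trivial, and therefore $c=1$.
\end{proof}

A bi-ordering of $G$ amounts to a \textit{positive cone}, that is, a subset $P$ closed under products and conjugation with $G=P\sqcup\{1\}\sqcup P^{-1}$. A torsion-free abelian group has one: embed it in a rational vector space, order a basis, and look at the sign of the first non-zero coordinate. For extensions we use the usual lexicographic construction.

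\begin{lemma}
\label{lem:ext}
Let $N$ be a normal subgroup of $G$. If $G/N$ is bi-orderable and $N$ has a positive cone invariant under conjugation by $G$, then $G$ is bi-orderable.
\end{lemma}

\begin{proof}
The union of the cone of $N$ and the preimage of a cone of $G/N$ is a positive cone of $G$.
\end{proof}

The next result is also stated as \cite[Theorem 1.4]{BRW}. The proof below is an algebraic version of the argument of Rolfsen and Wiest, and may be skipped by a reader who knows the result.

\begin{proposition}[\cite{RW}]
\label{prop:surface}
If $B$ is a compact connected surface other than the projective plane and the Klein bottle, then $\pi_1(B)$ is bi-orderable.
\end{proposition}

\begin{proof}
Let $F$ be a free group with a totally ordered basis $(c_\lambda)$. By Magnus' theorem \cite[\S 5.5]{MKS}, the rule $c_\lambda\mapsto 1+X_\lambda$ embeds $F$ in the units of the ring of integral power series in non-commuting variables $X_\lambda$. For $f\ne 1$, let $L(f)$ be the lowest non-zero homogeneous part of $f-1$, which is a polynomial. Let $P$ consist of those $f$ for which the lexicographically first monomial of $L(f)$ has positive coefficient.

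We have $L(f^{-1})=-L(f)$, and for $f,f'\in P$ the polynomial $L(ff')$ is $L(f)$, $L(f')$ or their sum. Suppose that an automorphism of $F$ sends each $c_\lambda$ to a conjugate of $c_{\sigma(\lambda)}$, where $\sigma$ is an order-preserving bijection. It replaces $X_\lambda$ by $X_{\sigma(\lambda)}$ plus higher terms, so it merely relabels the variables of $L(f)$ by $\sigma$, and it preserves $P$. This applies to inner automorphisms, so $P$ is a positive cone. In particular we are done if $\partial B\ne\varnothing$ or $B=S^2$.

Every remaining $B$ is the connected sum of a torus and a closed surface. Hence
\[
\pi_1(B)=\langle x,y,c_1,\dots,c_k \mid xyx^{-1}y^{-1}=w(c_1,\dots,c_k)\rangle
\]
for some $k\ge 0$ and some word $w$. Let $N$ be the kernel of the map onto $\mathbb{Z}^2$ which sends $x,y$ to the standard basis and kills every $c_l$. The Reidemeister--Schreier method, with transversal $t_{ij}=x^iy^j$, presents $N$ by the generators $c_{ijl}=t_{ij}c_lt_{ij}^{-1}$ and $s_{ij}=t_{ij}xt_{i+1,j}^{-1}$ and the relations
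\[
s_{i0}=1,\qquad s_{ij}s_{i,j+1}^{-1}=w(c_{ij1},\dots,c_{ijk})\qquad (i,j\in\mathbb{Z}).
\]
These relations just eliminate the $s_{ij}$, so $N$ is free on the $c_{ijl}$. Order this basis lexicographically. If $g\in\pi_1(B)$ maps to $(m,n)$, then $gt_{ij}\in Nt_{i+m,j+n}$, so $gc_{ijl}g^{-1}$ is conjugate in $N$ to $c_{i+m,j+n,l}$. Thus $g$ preserves the cone $P$ of $N$, and Lemma~\ref{lem:ext} applies.
\end{proof}

\section{Seifert fibered manifolds}
\label{sec:Seifert}

Seifert fibrations are understood in the wide sense of \cite[\S 3]{S}, so fibered solid Klein bottles are allowed as local models. In this section we prove:

\begin{theorem}
\label{thm:Seifert}
Let $M$ be a compact connected Seifert fibered manifold. If $G=\pi_1(M)$ has no generalized torsion element, then $G$ is bi-orderable.
\end{theorem}

Let $\mathcal{B}$ be the base orbifold, $B$ its underlying compact surface, and $h\in G$ the class of a regular fiber. The cyclic subgroup $\langle h\rangle$ is normal in $G$, and $G/\langle h\rangle\cong\pi_1^{\mathrm{orb}}(\mathcal{B})$ \cite[Lemma 3.2]{S}.

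\begin{lemma}
\label{lem:kernel}
There is a surjection $G\to\pi_1(B)$ whose kernel $K$ is generated by elements having a positive power in $\langle h\rangle$.
\end{lemma}

\begin{proof}
The singular set of $\mathcal{B}$ consists of cone points and reflector lines. Let $B_0$ be the surface obtained by removing an open regular neighborhood of it. By van Kampen's theorem (see \cite[\S 2]{S}), $\pi_1^{\mathrm{orb}}(\mathcal{B})$ is obtained from $\pi_1(B_0)$ as follows. For each cone point, of order $\alpha$, impose $\gamma^\alpha=1$ on the loop $\gamma$ around it. For each reflector line adjoin a generator $\rho$ with $\rho^2=1$; if the line is a circle, $\rho$ also commutes with the parallel boundary loop of $B_0$.

Killing all the $\gamma$ and $\rho$ leaves $\pi_1(B)$. So $K$ is generated by $h$ and by lifts of conjugates of these elements, which have finite order in $G/\langle h\rangle$.
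\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Seifert}]
Since $G$ is torsion-free, the normal subgroup $\langle h\rangle$ is trivial or infinite cyclic. So every $g\in G$ conjugates $h$ to $h^{\pm1}$, and $g^2$ commutes with $h$. By Lemma~\ref{lem:root}, $h$ is central. The generators of $K$ in Lemma~\ref{lem:kernel} now have central powers, so they are central too, again by Lemma~\ref{lem:root}. Thus $K$ is a torsion-free central subgroup, and any positive cone of $K$ is invariant under $G$.

If $B$ is neither the projective plane nor the Klein bottle, then $G$ is bi-orderable by Proposition~\ref{prop:surface} and Lemma~\ref{lem:ext}.

Otherwise $G/K=\pi_1(B)$ is generated by two elements with the same square (for the projective plane, take one of them to be trivial). Let $x,y\in G$ be lifts of these elements. Then $x^2\in y^2K$, so $x^2$ commutes with $y$, and hence so does $x$. Therefore $G=\langle x,y,K\rangle$ is torsion-free abelian, and it is bi-orderable.
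\end{proof}

\begin{remark}
The last step is the computation made in \cite[\S 3.2]{MT} for the non-trivial orientable circle bundle over the Klein bottle.

Our proof uses only that $G$ is torsion-free and satisfies the conclusion of Lemma~\ref{lem:root}. Both hold if $G$ has \textit{unique roots}, that is, if $x^n=y^n$ with $n\ge1$ implies $x=y$. Since bi-orderable groups have unique roots, this property is a third equivalent condition for Seifert fibered manifolds. For orientable $3$--manifolds, the groups with unique roots are determined in \cite{HMT}.
\end{remark}

\section{Sol manifolds}
\label{sec:sol}

Recall that $\Sol$ is $\mathbb{R}^3$ with the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. A compact $3$--manifold is a Sol manifold if its interior has a complete metric locally isometric to this one. Its fundamental group then acts on $\Sol$ by isometric deck transformations. So it is enough to prove the following.

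\begin{theorem}
\label{thm:sol}
Let $G$ be any subgroup of $\Isom(\Sol)$. If $G$ has no generalized torsion element, then $G$ is bi-orderable.
\end{theorem}

We will reduce this to a classical fact about metabelian groups, going back to Kokorin; see \cite{KK,MR}, and \cite{BL} for a generalization. Its proof is the standard argument with a maximal partial order.

\begin{proposition}
\label{prop:metabelian}
Suppose that $G$ has no generalized torsion element, and has an abelian normal subgroup $A$ with $G/A$ torsion-free abelian. Then $G$ is bi-orderable.
\end{proposition}

\begin{proof}
Write $A$ additively, and let $R$ be the set of its endomorphisms of the form
\[
a\mapsto a^{g_1}+\dots+a^{g_n}\qquad (n\ge 1,\ g_i\in G).
\]
They commute with each other, because $G$ acts on $A$ through the abelian group $G/A$. By hypothesis, $0\notin Ra$ whenever $a\ne0$.

By Zorn's lemma there is a maximal subset $P$ of $A-\{0\}$, possibly empty, which is closed under addition and under conjugation by $G$. Note that $rP\subset P$ for all $r\in R$. Suppose that $a\ne 0$ and that neither $a$ nor $-a$ lies in $P$. The set $P\cup Ra\cup(P+Ra)$ is closed under addition and conjugation and is larger than $P$, so it contains $0$. Hence $0\in P+Ra$, that is, $-ra\in P$ for some $r\in R$. The same argument for $-a$ gives $sa\in P$ for some $s\in R$. But then
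\[
0=s(-ra)+r(sa)\in P,
\]
a contradiction. So $P$ is a $G$--invariant positive cone of $A$, and Lemma~\ref{lem:ext} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
The group $\Isom(\Sol)$ is generated by the left translations of $\Sol$ and the eight maps $(x,y,z)\mapsto(\pm x,\pm y,z)$, $(\pm y,\pm x,-z)$ \cite[pp.~470--471]{S}. Explicitly, each isometry has one of the forms
\begin{align}
(x,y,z)&\mapsto(\pm e^{-c}x+a,\ \pm e^{c}y+b,\ z+c),\label{eq:I}\\
(x,y,z)&\mapsto(\pm e^{-c}y+a,\ \pm e^{c}x+b,\ -z+c),\label{eq:II}
\end{align}
with $a,b,c\in\mathbb{R}$ and independent signs. The horizontal translations $(x,y,z)\mapsto(x+a,y+b,z)$ form an abelian normal subgroup $T$. The commutator of two maps of the form \eqref{eq:I} lies in $T$. A map of the form \eqref{eq:II} has square $(x,y,z)\mapsto(\varepsilon x+a',\varepsilon y+b',z)$ with $\varepsilon=\pm1$, so its fourth power lies in $T$.

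Put
\[
A=\{g\in G\mid g^n\in T\text{ for some }n\ge1\}.
\]
Any two elements of $A$ have commuting positive powers, so they commute, by two applications of Lemma~\ref{lem:root}. It follows that $A$ is an abelian subgroup. It is normal in $G$ because $T$ is normal, and $G/A$ is torsion-free by the definition of $A$. Moreover $A$ contains all elements of $G$ of the form \eqref{eq:II}, and all commutators of elements of $G$ of the form \eqref{eq:I}. Hence $G/A$ is abelian, and $G$ is bi-orderable by Proposition~\ref{prop:metabelian}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
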